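# Stability and instability of the periodic waves of the Drinfeld–Sokolov–Wilson system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the nonlinear co-periodic stability of all right-moving periodic traveling waves of the Drinfeld–Sokolov–Wilson system, outside the zero set of one explicit function of the four wave parameters. A wave has zero, one or two unstable eigenvalues, and it is orbitally stable exactly when it has none. Every wave whose first component does not change sign is orbitally stable. This includes all the waves stated to be unstable by Christov, Hakkaev, Oh and Stefanov. We also lower the regularity for local well-posedness from $L^2\times L^2$ to $H^{-1/2}\times H^{-1/2}$, which is optimal on the diagonal for a uniformly continuous flow. No numerical computation is used.

## 1. Introduction and results

We study real solutions $U=(u,v)$ of
$$u_t+u_{xxx}+(uv)_x=0,\qquad v_t+uu_x=0,\qquad x\in\mathbb R/L\mathbb Z. \tag{1}$$
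Write $\langle f\rangle$ for the mean over a period, and $\langle z,\tilde z\rangle=\langle z\cdot\tilde z\rangle$. The system reads $U_t=\partial_x\mathcal E'(U)$ and conserves
$$\langle u\rangle,\qquad\langle v\rangle,\qquad \mathcal E=\tfrac12\langle u_x^2-u^2v\rangle,\qquad \mathcal P=\tfrac12\langle u^2+v^2\rangle .$$
The energy space is $\mathcal X=H^1\times L^2$, with norm $\|\cdot\|$.

A *wave* is a smooth nonconstant solution $\Psi(x-ct)$, $\Psi=(\psi,\phi)$, with speed $c>0$ and minimal period $L$. The linearization at a wave is $z_t=\partial_x\mathcal Hz$, where
$$\mathcal H=\begin{pmatrix}-\partial_x^2+c-\phi&-\psi\\-\psi&c\end{pmatrix}.$$
Let $d(U)=\inf_\theta\|U-\Psi(\cdot+\theta)\|$. We call the wave *orbitally stable* if $\sup_{t\in\mathbb R}d(U(t))\le C\,d(U(0))$ whenever $d(U(0))$ is small. We call it *orbitally unstable* if, for some $\varepsilon>0$, there are solutions with $d(U(0))$ arbitrarily small and $\sup_{t>0}d(U(t))\ge\varepsilon$.

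### Previous results

The best results known to me for (1) are those of Christov, Hakkaev, Oh and Stefanov [1]. They obtain local well-posedness in $H^s\times L^2$ for $0\le s\le\frac12$, global solutions in $L^2\times L^2$, and persistence of $H^1\times L^2$ regularity. They remark that their method extends to $H^s\times H^r$ with $0\le r\le s\le r+\frac12$.

For each $L$ they also construct a one-parameter family of waves with
$$\psi=\eta_4\,\frac{\mathrm{dn}^2}{1+\beta^2\,\mathrm{sn}^2}>0,\qquad \phi=\frac{\psi^2}{2c}.$$
Their main result [1, Theorem 3] states that all these waves are spectrally unstable. It rests on the numerical evaluation of a determinant. Theorem 1 below shows that the opposite is true. One error is in the generalized eigenvector $e_3$ of [1]: its second component contains $\psi/(2c^2)$, whereas the defining equation $\mathcal He_3=\Psi$ requires $\psi^2/(2c^2)$. This error enters the determinant.

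For the focusing mKdV equation, which has the same profile equation, dnoidal waves are stable [2], and cnoidal waves lose stability at modulus $k\approx0.909$ [12]; see [8] for a recent account. General index criteria for KdV-type equations and Euler–Korteweg systems are in [3, 5], and long two-pulse waves are studied in [7]. I know of no earlier nonlinear stability or instability theorem for periodic waves of (1).

### New results

**Theorem 1.** *Every wave for which $\psi$ does not change sign is orbitally stable, and $\partial_x\mathcal H$ has no eigenvalue with positive real part. In particular this holds for all the waves of [1].*

Theorem 1 follows from a classification of all waves. Integrating the traveling wave equations gives
$$\psi=2\sqrt c\,q,\qquad \phi=2q^2+c-\omega,\qquad -q''+\omega q-2q^3=a \tag{2}$$
with constants $\omega,a$. Write the range of $q$ as $[\sigma-\sqrt\eta,\sigma+\sqrt\eta]$. Then $q'^2=Q(q)$ for a quartic $Q$ with no cubic term, so
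$$Q=P_1P_2,\qquad P_1(q)=\eta-(q-\sigma)^2,\qquad P_2(q)=(q+\sigma)^2+\tau,$$
$$\omega=2\sigma^2+\eta-\tau,\qquad a=-\sigma(\eta+\tau).$$
Up to translation, waves are parametrized by $c>0$ and by $(\sigma,\eta,\tau)$ in the connected open set
$$\Omega=\{\eta>0,\ \ P_2>0\text{ on }[\sigma-\sqrt\eta,\sigma+\sqrt\eta]\}.$$
We translate so that $q$ is even and strictly decreasing on $[0,L/2]$. Define
$$\mu=\langle q\rangle,\qquad m=\langle q^2\rangle,\qquad \nu=\langle P_1(q)/P_2(q)\rangle,\qquad A=\omega-2m,$$
$$X=\eta+\tau\nu^2,\qquad Y=4\sigma^2-A,\qquad Z_\pm=X\pm\nu Y,$$
$$\Gamma=4\sigma^2Z_++YZ_-,\qquad \Xi=4\sigma^2XY-\tau Z_-^2 .$$
These quantities do not depend on $c$. The substitution $q=\sigma+\sqrt\eta\cos\theta$, $dx=d\theta/\sqrt{P_2}$, shows that they are real-analytic on $\Omega$. The stability index is the polynomial in the speed
$$J=XY\,c^2+4(m\Gamma-a\mu Z_+)\,c+\mu(A\mu-a)\Gamma+4\mu^2\Xi. \tag{3}$$

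**Theorem 2.** *Every wave with $J\ne0$ falls under exactly one of the cases*
$$n=0:\ \ J>0,\ \Gamma>0;\qquad n=1:\ \ J<0;\qquad n=2:\ \ J>0,\ \Gamma<0 .$$
*The operator $\partial_x\mathcal H$ has exactly $n$ eigenvalues with positive real part, counted with algebraic multiplicity, and they are real. The wave is orbitally stable if $n=0$ and orbitally unstable if $n\ge1$.*

*All three cases occur. For $q=\alpha k\,\mathrm{cn}(\alpha x,k)$ and every $c>0$, one has $n=0$ if $2E(k)>K(k)$ and $n=1$ if $2E(k)<K(k)$, where $K,E$ are the complete elliptic integrals.*

The flow in these statements is provided by the next theorem, whose proof is independent of the rest of the paper.

**Theorem 3.**

(a) *Let $s,r\ge-\frac12$, $|s-r|\le\frac12$ and $r\le2s+\frac12$. For each ball in $H^s\times H^r$ there is $T>0$ such that the solution map for smooth data extends continuously to the ball, with values in $C([-T,T];H^s\times H^r)$. The extension is Lipschitz on data with a common value of $\langle v\rangle$.*

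(b) *The system generates a global continuous flow on $L^2\times L^2$ and on $\mathcal X$. On $\mathcal X$ all four conservation laws hold.*

(c) *For $-2<s<-\frac12$ and every $T>0$, the solution map is not uniformly continuous from bounded sets of smooth mean-zero data in $H^s\times H^s$ to $C([0,T];H^s\times H^s)$.*

We do not treat the borderline set $J=0$, negative speeds, or perturbations of other periods.

The energy method we use is that of Grillakis, Shatah and Strauss [11]. The idea of reducing stability indices to moments of the profile is due to Bronski, Johnson and Kapitula [5]. The main new ingredient is the explicit basis in Lemma 5, which is valid for every configuration of the roots of $Q$.

**Conventions.** The *index* of a quadratic form is the largest dimension of a subspace on which it is negative definite. All forms whose index we compute are compact perturbations of coercive forms. For such forms, positive definiteness implies coercivity. Also, after rescaling to a fixed period, the index is locally constant in the parameters wherever the form is nondegenerate.

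## 2. Identities for the profile

Put
$$p=\frac{q'}{P_2(q)},\qquad w=p^2=\frac{P_1(q)}{P_2(q)},\qquad b=4\sigma^2-\eta+\tau,\qquad \Theta(w)=\eta-bw-\tau w^2 .$$
Using $q''=\frac12Q'(q)$ and $wP_2=P_1$, we find
$$p'=-(q-\sigma)-w(q+\sigma),\qquad p'^2=\Theta(w),\qquad \big((q+\sigma)p\big)'=\sigma^2+\tau w-q^2. \tag{4}$$
Averaging the first and third identities, the relation $wP_2=P_1$, and (2) gives
$$\begin{aligned}\langle(1+w)q\rangle&=\sigma(1-\nu),& m&=\sigma^2+\tau\nu,\\ \langle(1+w)q^2\rangle&=\eta-\tau\nu+\sigma^2(\nu-3)+4\sigma\mu,\qquad& 2\langle q^3\rangle&=\omega\mu-a .\end{aligned}\tag{5}$$
Consequently
$$A=\eta-\tau-2\tau\nu,\qquad Y=b+2\tau\nu=-\Theta'(\nu),\qquad Z_-=\Theta(\nu). \tag{6}$$

**Lemma 4.** *On $\Omega$ we have $X>0$ and $Z_->0$. If $\tau\le0$ then $Y>0$. If $Y>0$ then $Z_+>0$ and $\Gamma>0$.*

*Proof.* The range of $w$ is an interval $[0,w_*]$, and $0<\nu<w_*$. By (4), $\Theta\ge0$ on this interval and $\Theta(w_*)=0$. An interior zero would be a double zero, which is impossible since $\deg\Theta\le2$ and $\Theta(0)>0$. Hence $Z_-=\Theta(\nu)>0$.

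If $\tau\le0$, then $\Theta$ is convex and $\Theta(\nu)>\Theta(w_*)$. Thus $Y=-\Theta'(\nu)>0$ and $X=Z_-+\nu Y>0$. If $\tau>0$, then $X>0$ by definition. The last assertion is now immediate. ∎

## 3. The scalar operator

Let $\mathcal L=-\partial_x^2+\omega-6q^2$. Then
$$\mathcal Lq'=0,\qquad \mathcal L1=\omega-6q^2,\qquad \mathcal Lq=a-4q^3. \tag{7}$$
Let $H^1_e$ denote the even functions in $H^1$, and set
$$\mathcal V=\{f\in H^1_e:\ \mathcal Lf\in\operatorname{span}(1,q)\},\qquad \mathcal O=\{f\in H^1_e:\ \langle f\rangle=\langle qf\rangle=0\}.$$
These spaces are orthogonal for the form $\langle\mathcal Lf,f\rangle$.

**Lemma 5.** *A basis of $\mathcal V$ is*
$$f_1=q^2-\frac\omega2,\qquad f_2=q'\int_0^x(w-\nu)\,dx'-(1+\nu)q+2\sigma .$$
*Let $N$ be the matrix with rows $(\langle f_i\rangle,\langle qf_i\rangle)$. Let $M$ be the matrix whose rows are the coefficients of $\mathcal Lf_i$ in the basis $1,q$. Then*
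$$N=\begin{pmatrix}-A/2&-a/2\\ \sigma(1+\nu)&\sigma^2(1-\nu)-X/2\end{pmatrix},$$
$$M=\begin{pmatrix}-4\sigma^2(\eta-\tau)-\frac12(\eta+\tau)^2&6a\\ \sigma[8\sigma^2+(3\nu-1)(\eta+\tau)]&4\eta-12\sigma^2+2\nu\omega\end{pmatrix},$$
*and $\det N=-XY/4$.*

*Proof.* We have $Q(q)=-q^4+\omega q^2-2aq+Q(0)$ with $Q(0)=(\eta-\sigma^2)(\sigma^2+\tau)$. Hence $\mathcal Lq^2=-3\omega q^2+6aq-2Q(0)$, and
$$\mathcal Lf_1=6aq-2Q(0)-\omega^2/2 .$$
This is the first row of $M$.

For any smooth $F$ we have $\mathcal L\big(q'\int_0^xF(q)\big)=-(QF)'(q)$. Since $Qw=P_1^2$, (7) gives
$$\mathcal Lf_2=4(q-\sigma)P_1+\nu(-4q^3+2\omega q-2a)+(1+\nu)(4q^3-a)+2\sigma(\omega-6q^2).$$
The cubic and quadratic terms cancel, leaving the second row of $M$. The function $f_2$ is even and periodic because $w-\nu$ is even with mean zero.

Integration by parts gives
$$\langle f_2\rangle=2\sigma-\langle(1+w)q\rangle,\qquad \langle qf_2\rangle=2\sigma\mu-\tfrac12\langle(1+w)q^2\rangle-\tfrac12(1+\nu)m .$$
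All entries of $N$ now follow from (5). By (6),
$$(\eta+\tau)(1+\nu)+A(1-\nu)=2X, \tag{8}$$
so $\det N=AX/4-\sigma^2X=-XY/4$.

The even solutions on $\mathbb R$ of $\mathcal Lf\in\operatorname{span}(1,q)$ form a three-dimensional space. This space contains the nonperiodic function $xq'+q$, since $\mathcal L(xq'+q)=3a-2\omega q$. Thus $\dim\mathcal V\le2$.

Finally, suppose $f_2$ is a multiple of $f_1$. Then $q'\int_0^x(w-\nu)$ is a polynomial in $q$ of degree at most two which vanishes at both extreme values of $q$. It therefore equals $tP_1(q)=tq'p$ for a constant $t$, so $w-\nu=tp'$. At a point where $w=\nu$ we have $p'^2=Z_->0$. Hence $t=0$ and $w$ is constant, a contradiction. ∎

Suppose $Y\ne0$. Then $H^1_e=\mathcal O\oplus\mathcal V$, and $\mathcal V$ has a basis $e_0,e_1$ with $\langle e_iq^j\rangle=\delta_{ij}$ for $i,j\in\{0,1\}$. We have $\mathcal Le_i=S_{i0}+S_{i1}q$, where $S=N^{-1}M$. The matrix $S$ is symmetric because $S_{ij}=\langle\mathcal Le_i,e_j\rangle$. Put $D=S_{11}+4$. We claim that
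$$S_{01}=\frac{4aZ_+}{XY},\qquad D=-\frac{4\Gamma}{XY},\qquad S_{01}^2-DS_{00}=\frac{4(A\Gamma+4\Xi)}{XY}. \tag{9}$$

To check this, let $\widetilde M=N\,(S+\operatorname{diag}(0,4))$. Its first column is that of $M$, and its second column is $\big(4a,\ 2Z_-+8\sigma^2(\nu-1)\big)^T$. Cramer's rule and (8) give
$$S_{01}\det N=a(Z_--2X)=-aZ_+,\qquad D\det N=8\sigma^2X-AZ_-=\Gamma .$$
The third formula in (9) says that $\det\widetilde M=A\Gamma+4\Xi$. By (6), both sides expand to
$$64\eta\sigma^4+4\sigma^2\big[3\nu(\eta+\tau)^2-2(\eta-\tau)W\big]-(\eta+\tau)^2W,\qquad W=(1+\nu)(\eta-\tau\nu).$$

**Lemma 6.** *If $Y\ne0$, the form of $\mathcal L$ on $\mathcal O$ is nondegenerate. Its index is $0$ if $Y>0$ and $1$ if $Y<0$.*

*Proof.* The kernel of the form is $\mathcal O\cap\mathcal V=\{0\}$. So the index is constant along paths in $\Omega\cap\{Y\ne0\}$.

Every point of this set can be joined within it to a point with $\sigma=0$. If $\tau\le0$, first increase $\tau$ to a small positive value. By Lemma 4 and continuity, $Y$ stays positive. Now let $\tau>0$. By (4), $\tilde p=-p/\sqrt\eta$ solves
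$$\tilde p''=-b\tilde p-2\tau\eta\,\tilde p^3,\qquad \tilde p(0)=0,\quad \tilde p'(0)=1 .$$
Hence $Y=b+2\tau\eta\langle\tilde p^2\rangle$ depends only on $b$ and $\tau\eta$. Move $\sigma$ to $0$ keeping $b$ and $\tau\eta$ fixed, by setting $\tau-\eta=b-4\sigma^2$. This keeps $\tau,\eta>0$ and does not change $Y$.

It remains to treat $\sigma=0$. Then $a=0$ and $q$ changes sign. Its positive and negative parts $q_\pm\in H^1_e$ are orthogonal for the form, and $\langle\mathcal Lq_\pm,q_\pm\rangle=-4\langle q_\pm^4\rangle<0$ by (7). On the other hand, $q'\in\ker\mathcal L$ has exactly two zeros per period. By the oscillation theorem for Hill's equation, $\mathcal L$ has at most two negative periodic eigenvalues. So the index on $H^1_e$ is exactly $2$.

The matrix of the form on $\mathcal V$ is
$$MN^T=\operatorname{diag}\big(-\tfrac14(\eta+\tau)^2Y,\ -X(X+Z_-)\big).$$
It has index $2$ if $Y>0$ and $1$ if $Y<0$. Subtracting proves the lemma. ∎

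## 4. The index of the constrained energy

For $z=(f,g)\in\mathcal X$ put $h=\sqrt c\,g-2qf$. By (2),
$$\mathfrak h(z):=\langle\mathcal Hz,z\rangle=\langle\mathcal Lf,f\rangle+\langle h^2\rangle. \tag{10}$$
Let
$$\mathcal T=\{z\in\mathcal X:\ \langle f\rangle=\langle g\rangle=\langle\Psi,z\rangle=0\}.$$
This space is the $\mathfrak h$-orthogonal sum of its even part $\mathcal K$ and the space of all odd pairs.

Since $q'$ does not vanish in $(0,L/2)$, it is the Dirichlet ground state of $\mathcal L$ there. By (10),
$$\mathfrak h\ge0\ \text{ on odd pairs, with kernel }\mathbb R\Psi'. \tag{11}$$

**Proposition 7.** *If $J\ne0$, exactly one of the cases in Theorem 2 holds, and $\mathfrak h|_{\mathcal K}$ is nondegenerate of index $n$.*

*Proof.* By (2) and (7), the constraints defining $\mathcal K$ are equivalent to
$$\langle f\rangle=0,\qquad\langle h+2qf\rangle=0,\qquad \ell(z):=\langle(cq-\tfrac12\mathcal Lq)f\rangle+\langle q^2h\rangle=0. \tag{12}$$

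**Case $Y\neq0$.** The even pairs satisfying the first two constraints are
$$f=f_0+ye_1,\qquad h=h_0-2y,$$
with $f_0\in\mathcal O$, $y\in\mathbb R$, and $h_0$ even of mean zero. Put $z_0=(f_0,h_0)$ and $\mathfrak b(z_0)=\langle\mathcal Lf_0,f_0\rangle+\langle h_0^2\rangle$. By Lemma 6, $\mathfrak b$ is nondegenerate, of index $0$ if $Y>0$ and $1$ if $Y<0$.

Write $q=q_0+\mu e_0+me_1$ with $q_0\in\mathcal O$, and let $z_*=(q_0/2,\ m-q^2)$. Then
$$\mathfrak h=\mathfrak b(z_0)+Dy^2,\qquad \ell=\rho y-\mathfrak b(z_*,z_0),\qquad \rho=c-\tfrac12(\mu S_{01}+mD).$$
Using $\langle\mathcal Lq,q\rangle=a\mu-4\langle q^4\rangle$, we obtain
$$\kappa:=\mathfrak b(z_*)=\tfrac14\big(a\mu-\mu^2S_{00}-2\mu mS_{01}-m^2D\big).$$
Together with (9), this gives
$$\rho^2+D\kappa=\big(c-\tfrac12\mu S_{01}\big)^2+D\big(\tfrac14a\mu-cm-\tfrac14\mu^2S_{00}\big)=\frac J{XY}. \tag{13}$$

Introduce an extra real variable $\lambda$. The functional $\ell$ is nonzero, since $q^2$ is not constant. Therefore the form $\mathfrak h-2\lambda\ell$ has the same nullity as $\mathfrak h|_{\mathcal K}$, and its index is larger by one. Indeed, write $z=k+te$ with $k\in\mathcal K$ and $\ell(e)=1$; a linear shift of $\lambda$ then turns the form into $\mathfrak h(k)-2t\lambda$.

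On the other hand,
$$\mathfrak h-2\lambda\ell=\mathfrak b(z_0+\lambda z_*)+B(y,\lambda),\qquad B=Dy^2-2\rho y\lambda-\kappa\lambda^2 .$$
By (13), $\det B=-J/(XY)\ne0$. So $\mathfrak h|_{\mathcal K}$ is nondegenerate, of index $\operatorname{ind}\mathfrak b+\operatorname{ind}B-1$.

If $\det B<0$, then $B$ has index one. If $\det B>0$, then $B$ is definite with the sign of $D=-4\Gamma/(XY)$, and in particular $\Gamma\ne0$. Since $Y>0$ forces $\Gamma>0$, the possibilities are as follows.

| signs | $\operatorname{ind}\mathfrak b$ | $\operatorname{ind}B$ | index on $\mathcal K$ |
|---|---|---|---|
| $Y>0,\ J>0$ | 0 | 1 | 0 |
| $Y>0,\ J<0$ | 0 | 2 | 1 |
| $Y<0,\ J<0$ | 1 | 1 | 1 |
| $Y<0,\ J>0,\ \Gamma>0$ | 1 | 0 | 0 |
| $Y<0,\ J>0,\ \Gamma<0$ | 1 | 2 | 2 |

**Case $Y=0$.** Here $\sigma\ne0$, since $Y=\sigma=0$ would give $\mu=\Gamma=J=0$. Thus $\Gamma=4\sigma^2X>0$. The set $\{Y\ne0\}$ is dense in $\Omega$ by analyticity. So it suffices to prove nondegeneracy; the index then equals that of nearby waves.

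For any wave, consider a kernel element of $\mathfrak h|_{\mathcal K}$, with Lagrange multipliers $\lambda_0,\lambda_1,\lambda$ for (12). It satisfies
$$h=\lambda_1+\lambda q^2,\qquad F:=f+\tfrac\lambda2q\in\mathcal V,\qquad\mathcal LF=\lambda_0+(2\lambda_1+c\lambda)q .$$
Write $x_j=\langle q^jF\rangle$ and $\mathcal LF=\alpha_0+\alpha_1q$. The second constraint gives $\lambda_1=-2x_1$, and the remaining relations become
$$x_0-\tfrac12\mu\lambda=0,\qquad \alpha_1+4x_1-c\lambda=0,\qquad cx_1-\tfrac12\mu\alpha_0+(\tfrac14a\mu-cm)\lambda=0 .$$
This is a $3\times3$ linear system for the coordinates of $F$ in the basis $f_1,f_2$ and for $\lambda$. Its determinant is continuous in the parameters.

When $Y\ne0$, we may instead use the unknowns $(x_0,x_1,\lambda)$, with $\alpha=Sx$. The determinant is then the middle expression in (13). In the original unknowns it is therefore $\det N\cdot J/(XY)=-J/4$. By continuity it equals $-J/4$ for all waves. Hence $F=0$ and $\lambda=\lambda_1=0$, so the kernel is trivial. ∎

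## 5. From the index to the dynamics

Throughout this section $J\ne0$.

### Unstable eigenvalues

We use a self-adjoint pencil, as in Grillakis [10]. Let $\partial^{-1}$ denote the mean-zero primitive. For $z\in\mathcal K$, the pair $\partial^{-1}z$ is odd and orthogonal to $\Psi'$. By (11) there is a unique odd $Rz\perp\Psi'$ with $\mathcal HRz=\partial^{-1}z$. The form
$$\mathfrak d(z,\tilde z)=\langle Rz,\partial^{-1}\tilde z\rangle$$
is symmetric, positive definite and compact on $\mathcal K$.

For large $\Lambda$, the form $\mathfrak h+\Lambda\mathfrak d$ is coercive on $\mathcal K$. Otherwise there are unit vectors $\zeta_i$ with $\mathfrak h(\zeta_i)+i\,\mathfrak d(\zeta_i)\le1/i$. Then $\mathfrak d(\zeta_i)\to0$, so $\zeta_i\rightharpoonup0$. Since $\mathfrak h$ is coercive plus compact, $\liminf\mathfrak h(\zeta_i)>0$, a contradiction.

Apply the spectral theorem to $\mathfrak d$ in the inner product $\mathfrak h+\Lambda\mathfrak d$. This diagonalizes $\mathfrak h$ and $\mathfrak d$ simultaneously. By Proposition 7 we obtain $z_1,\dots,z_n\in\mathcal K$, spanning a maximal negative subspace, and numbers $\lambda_j>0$ such that
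$$\mathfrak h(z_j,\cdot)=-\lambda_j^2\,\mathfrak d(z_j,\cdot)\quad\text{on }\mathcal K .$$
Thus $\mathcal Hz_j=\lambda_j^2\partial^{-1}Rz_j+\beta_j\Psi+\text{const}$ for some $\beta_j\in\mathbb R$. Put $y_j=\lambda_jRz_j+(\beta_j/\lambda_j)\Psi'$. Then $\partial_x\mathcal Hz_j=\lambda_jy_j$ and $\partial_x\mathcal Hy_j=\lambda_jz_j$, so
$$\partial_x\mathcal H\zeta_j^\pm=\pm\lambda_j\zeta_j^\pm,\qquad \zeta_j^\pm=z_j\pm y_j .$$
The $\zeta_j^+$ are linearly independent, because their even parts are. All eigenvectors and generalized eigenvectors are smooth, since they solve regular linear systems of ordinary differential equations.

Conversely, let $\mathcal U$ be the span of all generalized eigenvectors whose eigenvalues have positive real part. It lies in the range of $\partial_x\mathcal H$, hence in the complexification $\mathcal T_{\mathbb C}$. It does not contain $\Psi'$, because $\mathcal H\Psi'=0$.

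The operator $\partial_x\mathcal H$ is skew for the Hermitian extension of $\mathfrak h$. Generalized eigenvectors with eigenvalues $\lambda,\lambda'$ are therefore $\mathfrak h$-orthogonal when $\lambda+\overline{\lambda'}\ne0$. So $\mathfrak h$ vanishes on $\mathcal U$. By (11) and Proposition 7, $\mathfrak h$ is positive definite on a subspace of codimension $n$ in $\mathcal T_{\mathbb C}/\mathbb C\Psi'$. Hence $\dim\mathcal U\le n$. This proves the spectral assertion of Theorem 2.

### A coercivity estimate

Put $\alpha_j^\pm(z)=\langle\mathcal H\zeta_j^\mp,z\rangle$, and let $\alpha=(\alpha^+,\alpha^-)\in\mathbb R^{2n}$. If $\alpha(z)=0$, then $z$ is $\mathfrak h$-orthogonal to every $z_j$. By (11) and Proposition 7, $\mathfrak h$ is coercive on $\{z\in\mathcal T:\ z\perp\Psi',\ \alpha(z)=0\}$. Hence for all $z\perp\Psi'$,
$$\mathfrak h(z)\ge c_0\|z\|^2-C\big(\langle f\rangle^2+\langle g\rangle^2+\langle\Psi,z\rangle^2+|\alpha|^2\big). \tag{14}$$

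Add multiples of $\langle u\rangle$ and $\langle v\rangle$ to $\mathcal E+c\mathcal P$ to obtain a conserved functional $\mathcal S$ with $\mathcal S'(\Psi)=0$. Then
$$\mathcal S(\Psi+z)-\mathcal S(\Psi)=\tfrac12\mathfrak h(z)-\tfrac12\langle f^2g\rangle,\qquad \mathcal P(\Psi+z)-\mathcal P(\Psi)=\langle\Psi,z\rangle+\tfrac12\langle z,z\rangle. \tag{15}$$
As long as $d(U(t))$ is small, the implicit function theorem gives
$$U(t,\cdot+\theta(t))=\Psi+z(t),\qquad z\perp\Psi',\qquad d(U)\le\|z\|\le C\,d(U).$$
The function $\theta$ is $C^1$, because $\Psi$ is smooth and $U\in C^1(\mathbb R;H^{-2}\times H^{-2})$.

### Stability when $n=0$

Let $\delta=d(U(0))$. The conservation laws, (14) and (15) give $\|z\|^2\le C\delta^2+C\|z\|^3$ as long as $\|z\|$ is small. By continuity in time, $\|z(t)\|\le C'\delta$ for all $t$ if $\delta$ is small.

### Instability when $n\geq1$

For small $\delta>0$, choose $\gamma=O(\delta^2)$ so that
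$$U(0)=\Psi+\delta z_1+\gamma(\Psi-\langle\Psi\rangle)$$
has the same $\mathcal P$ as $\Psi$. It also has the same means, and $\mathcal S(U(0))-\mathcal S(\Psi)=-\varkappa<0$ because $\mathfrak h(z_1)<0$.

Suppose $d(U(t))<\varepsilon$ for all $t\ge0$, where $\varepsilon$ is small and independent of $\delta$. Then (14) and (15) give
$$\varkappa+\|z\|^2\le C|\alpha|^2. \tag{16}$$
The perturbation satisfies
$$z_t=\partial_x\mathcal Hz+(\dot\theta-c)(\Psi'+z_x)-\partial_x(fg,\tfrac12f^2).$$
Pairing with $\Psi'$ shows that $|\dot\theta-c|\le C\|z\|$. Pairing with $\mathcal H\zeta_j^\mp$ and using $\mathcal H\Psi'=0$ gives
$$\dot\alpha_j^\pm=\pm\lambda_j\alpha_j^\pm+O(\|z\|^2).$$
We now use a Chetaev function. Let $\lambda_*=\min_j\lambda_j$. Since $|\alpha|\le C\varepsilon$, (16) yields
$$\frac d{dt}\big(|\alpha^+|^2-|\alpha^-|^2\big)\ge2\lambda_*|\alpha|^2-C|\alpha|^3\ge\lambda_*|\alpha|^2\ge\lambda_*\varkappa/C$$
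for all $t\ge0$. This contradicts the boundedness of $\alpha$, so the wave is orbitally unstable.

## 6. The sign of $J$

**Proof of Theorem 1.** By the symmetry $u\mapsto-u$ we may assume $q\ge0$. Then $\sigma\ge\sqrt\eta$ and $\mu>0$.

First we show that $Y>0$ and $\Xi>0$. For $\tau\le0$ both follow from Lemma 4. For $\tau>0$ we have $b>\tau$, so (6) gives $Y>\tau$ and $0<Z_-<\eta<X$. Hence $\Xi>4\eta^2\tau-\eta^2\tau>0$. In both cases Lemma 4 gives $Z_+>0$ and $\Gamma>0$.

The leading coefficient $XY$ in (3) is therefore positive. Since $P_1+P_2=4\sigma q+\eta+\tau$ is positive on the range of $q$,
$$m\Gamma-a\mu Z_+=mYZ_-+\sigma Z_+\big\langle q\,(P_1(q)+P_2(q))\big\rangle>0 .$$
Finally, by (5),
$$A\mu-a=2\big(\langle q^3\rangle-\mu m\big)=2\big\langle(q-\mu)^2(q+\mu)\big\rangle>0 .$$
So all coefficients of $J$ are positive. For every $c>0$ we are in the case $n=0$, and Section 5 applies. ∎

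It remains to verify the examples in Theorem 2.

**Cnoidal waves.** For $q=\alpha k\,\mathrm{cn}(\alpha x,k)$ we have $\sigma=a=\mu=0$, $\omega=\alpha^2(2k^2-1)$ and $m=\alpha^2(E/K-1+k^2)$. Thus
$$Y=\alpha^2(2E/K-1),\qquad\Gamma=YZ_-,\qquad J=Yc\,(Xc+4mZ_-).$$
Both $J$ and $\Gamma$ have the sign of $2E-K$. This sign is positive for small $k$ and negative for $k$ near $1$.

**Waves with $n=2$.** Take $\sigma=\frac14$, $\eta=1$, and let $\tau\downarrow0$. With $q=\sigma+\cos\theta$ we have $dx=((\frac12+\cos\theta)^2+\tau)^{-1/2}d\theta$, so $L$ is of order $\log(1/\tau)$. Put $\delta=\tau\nu=m-\sigma^2$. By dominated convergence,
$$L(\mu+\sigma)\to\int_0^{2\pi}\operatorname{sgn}(\tfrac12+\cos\theta)\,d\theta=\frac{2\pi}3,\qquad L\delta\to\int_0^{2\pi}\cos\theta\,\operatorname{sgn}(\tfrac12+\cos\theta)\,d\theta=2\sqrt3 .$$
In particular $\mu\to-\frac14$, $\delta\to0$, $\nu\delta=\delta^2/\tau\to\infty$ and $Y\to-\frac34$. Hence
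$$X\sim\nu\delta,\qquad Z_\pm\sim\mp\tfrac34\nu,\qquad\Gamma\sim-\tfrac34\nu,\qquad\Xi\sim-\tfrac34\nu\delta,\qquad L(A\mu-a)\to\tfrac{2\pi}3+\sqrt3 .$$
It follows that
$$\frac L\nu\,J\big|_{c=0}\to\frac3{16}\Big(\frac{2\pi}3-\sqrt3\Big)>0 .$$
For small $\tau$, and then small $c>0$, we have $J>0>\Gamma$. This completes the proof of Theorem 2. ∎

## 7. The Cauchy problem

We prove Theorem 3 by Bourgain's method [4]. The notation of this section is independent of the previous ones. By scaling we take $L=2\pi$. Put $\bar v=\langle v(0)\rangle$ and $w=v-\bar v$. The system becomes
$$u_t+u_{xxx}+\bar vu_x=-(uw)_x,\qquad w_t=-\tfrac12(u^2)_x,\qquad\langle w\rangle=0 .$$
All constants below are uniform for bounded $\bar v$.

Let $[k]=1+|k|$, $\omega_1(k)=k^3-\bar vk$ and $\omega_2=0$. Write $\hat u(\xi,k)$ for the space-time Fourier transform, and call $\Lambda=[\xi-\omega_j(k)]$ the modulation. Define
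$$\|u\|_{B_j^{s,b}}=\|[k]^s\Lambda^b\hat u\|_{\ell^2_kL^2_\xi},$$
$$\|u\|_{F^s_j}=\|u\|_{B_j^{s,1/2}}+\|[k]^s\hat u\|_{\ell^2_kL^1_\xi},\qquad \|u\|_{G^s_j}=\|u\|_{B_j^{s,-1/2}}+\|[k]^s\Lambda^{-1}\hat u\|_{\ell^2_kL^1_\xi}.$$
Then $F^s_j\subset C_tH^s$. Fix $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$.

We use the following standard linear estimates, which do not depend on the dispersion relation [6, 9, 14]. If $u_t=i\omega_j(-i\partial_x)u+\Phi$, then
$$\|\chi u\|_{F_j^s}\lesssim\|u(0)\|_{H^s}+\|\Phi\|_{G_j^s}. \tag{17}$$
For $\chi_T=\chi(t/T)$ and $0<T\le1$,
$$\|\chi_Tu\|_{B_j^{s,1/2}}\lesssim\|u\|_{F^s_j},\qquad \|\chi_Tu\|_{B_j^{s,2/5}}\lesssim T^{1/20}\|u\|_{F_j^s}. \tag{18}$$
The first bound in (18) follows from Young's inequality, since $\|\hat\chi_T\|_{L^1}$ and $\|\chi_T\|_{H^{1/2}}$ are bounded.

**Lemma 8.** *Let $s,r$ be as in Theorem 3(a), and let $w$ have zero spatial mean. Then*
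$$\|(uw)_x\|_{G_1^s}\lesssim\|u\|_{B_1^{s,1/2}}\|w\|_{B_2^{r,2/5}}+\|u\|_{B_1^{s,2/5}}\|w\|_{B_2^{r,1/2}},$$
$$\|(u\tilde u)_x\|_{G_2^r}\lesssim\|u\|_{B_1^{s,1/2}}\|\tilde u\|_{B_1^{s,2/5}}+\|u\|_{B_1^{s,2/5}}\|\tilde u\|_{B_1^{s,1/2}}.$$

*Proof.* We may replace all Fourier transforms by their absolute values.

*Step 1: products in $L^2$.* For $j=1,2$ we claim that
$$\|fg\|_{L^2_{t,x}}\lesssim\|f\|_{B_1^{0,2/5}}\|g\|_{B_j^{0,2/5}}, \tag{19}$$
where for $j=1$ the spatial zero mode of the product is omitted. By Cauchy–Schwarz and $\int[y]^{-4/5}[y-y_0]^{-4/5}dy\lesssim[y_0]^{-3/5}$, it suffices to bound
$$\sum_l[\xi-\omega_1(l)-\omega_j(k-l)]^{-3/5}$$
uniformly. The expression in brackets is a polynomial in $l$. It has degree $e=3$ if $j=2$, and degree $e=2$ if $j=1$ and $k\ne0$. Its leading coefficient has modulus at least $1$. If $z_i$ are its roots, its modulus is at least $\min_i|l-\operatorname{Re}z_i|^e$. Since $3e/5>1$, the sum is uniformly bounded.

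*Step 2: the multipliers.* Each $\omega_j$ is odd. After reflecting the output frequency, both estimates therefore involve triples with $\sum k_i=\sum\xi_i=0$. Indices $1,2$ carry the dispersion $\omega_1$, index $3$ carries $\omega_2$, and $k_3\ne0$.

Put $N=\max[k_i]$ and $R=[k_3]N^2$. From
$$\omega_1(k_1)+\omega_1(k_2)=-k_3(k_1^2-k_1k_2+k_2^2-\bar v)$$
we get $\Lambda_1+\Lambda_2+\Lambda_3\gtrsim R$ for large $N$. For bounded $N$ this inequality is trivial.

After the Sobolev weights are absorbed into the functions, the multipliers in the two estimates satisfy
$$\frac{[k_1]^{1+s}}{[k_2]^s[k_3]^r}\lesssim R^{1/2},\qquad \frac{[k_3]^{1+r}}{[k_1]^s[k_2]^s}\lesssim R^{1/2}. \tag{20}$$
Indeed, two of the $[k_i]$ are comparable to $N$, and both sides are monomials in the third. So it suffices to check the cases where the third has size $N$ or size $1$. The resulting conditions are listed below, and all follow from the hypotheses.

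| | all of size $N$ | $[k_1]\approx1$ | $[k_2]\approx1$ | $[k_3]\approx1$ |
|---|---|---|---|---|
| first bound | $r\ge-\frac12$ | $s+r\ge-\frac32$ | $s-r\le\frac12$ | none |
| second bound | $r\le2s+\frac12$ | $r-s\le\frac12$ | $r-s\le\frac12$ | $s\ge-\frac12$ |

*Step 3: an input has modulation at least $c_1R$*, where $c_1$ is a small constant. By Cauchy–Schwarz, the $G$ norm is bounded by the $B$ norm with $b=-2/5$. We estimate the latter by duality. By (20), the multiplier is bounded by $\Lambda^{1/2}$ of the input with large modulation. Place that weighted input in $L^2_{t,x}$, and apply (19) to the other input and the dual function. If both of these carry $\omega_1$, only the frequency $-k_3\ne0$ of their product contributes, so (19) applies.

*Step 4: both inputs have modulation less than $c_1R$.* The output then has modulation $\gtrsim R$. The $B$ part of its $G$ norm is bounded by (20) and (19).

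For the $\ell^2L^1$ part, the multiplier divided by the output modulation is $O(R^{-1/2})$. Each input satisfies
$$\|\hat f(\cdot,k)\|_{L^1(\Lambda<R)}\lesssim R^{1/10}\|\Lambda^{2/5}\hat f(\cdot,k)\|_{L^2}.$$
The total factor is $R^{-3/10}\le[k]^{-3/5}$, where $k$ is the output frequency. This sequence lies in $\ell^2$, and the convolution of two $\ell^2$ sequences lies in $\ell^\infty$. The lemma follows. ∎

**Proof of Theorem 3(a).** Insert $\chi_T$ in each factor of the nonlinearities, and multiply the Duhamel formula by $\chi$. By (17), (18) and Lemma 8, the quadratic part of the resulting map on $F_1^s\times F_2^r$ (with $\langle w\rangle=0$) has norm $O(T^{1/20})$. The contraction principle gives a solution for a time depending only on the norm of the data. The dependence is Lipschitz for fixed $\bar v$, uniformly for bounded $\bar v$.

For $\gamma\ge0$ we have $[k+k']^\gamma\lesssim[k]^\gamma+[k']^\gamma$. So Lemma 8 also holds with $\gamma$ extra derivatives on the output and on one input at a time. Higher regularity therefore persists for a time depending only on $\gamma$ and the $H^s\times H^r$ norm. By iteration it persists on all of $[-T,T]$, so smooth data give smooth solutions.

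It remains to vary $\bar v$. The flux $(uv,u^2/2)$ has a symmetric Jacobian, so smooth solutions satisfy
$$\tfrac d{dt}\|U-\tilde U\|_{L^2}^2\lesssim\big(\|U_x\|_{L^\infty}+\|\tilde U_x\|_{L^\infty}\big)\|U-\tilde U\|^2_{L^2}.$$
Interpolating with the higher-order bounds shows that, for smooth $(u(0),w(0))$, the solution depends continuously on $\bar v$ in every Sobolev norm. Density and the uniform Lipschitz bound give joint continuity. ∎

**Proof of Theorem 3(b).** Conservation of $\mathcal P$ and part (a) give a global continuous flow on $L^2\times L^2$. It preserves smoothness, both means and $\mathcal P$.

Let $U(0)\in\mathcal X$, and approximate it in $\mathcal X$ by smooth data with solutions $U^j=(u^j,v^j)$. Conservation of $\mathcal E$ and the inequality
$$|\langle u^2v\rangle|\lesssim\|u\|_{H^1}^{1/2}\|u\|_{L^2}^{3/2}\|v\|_{L^2}$$
bound $U^j$ in $\mathcal X$, uniformly in $j$ and $t$. Hence $u^j(t)\to u(t)$ weakly in $H^1$ and strongly in $L^4$, while $v^j(t)\to v(t)$ in $L^2$. It follows that $U(t)\in\mathcal X$ and $\mathcal E(U(t))\le\mathcal E(U(0))$. Solving backwards from time $t$ gives equality.

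Now let times converge and let data converge in $\mathcal X$. The corresponding values of the solutions are bounded in $\mathcal X$ and converge in $L^2\times L^2$. The quantity $\langle u_x^2\rangle=2\mathcal E+\langle u^2v\rangle$ converges to its value at the limit. Weak convergence and convergence of norms give convergence in $\mathcal X$. ∎

**Proof of Theorem 3(c).** We compare traveling waves with nearby speeds, following the idea of Kenig, Ponce and Vega [13]. For an integer $N\ge1$ and small $k>0$, set
$$\alpha=2NK(k)/\pi,\qquad q=\alpha k\,\mathrm{sn}(\alpha x,k),\qquad c=2\langle q^2\rangle-\alpha^2(1+k^2).$$
The ratio $c/N^2$ is an analytic function of $k^2$, and
$$c=\alpha^2(1-k^2-2E/K)=-N^2\big(1+\tfrac12k^2+O(k^4)\big)<0 .$$
Since $q''=-\alpha^2(1+k^2)q+2q^3$, the pair
$$\big(2\sqrt{-c}\,q,\ \ 2\langle q^2\rangle-2q^2\big)(x-ct)$$
solves (1). Both components have mean zero and period $2\pi/N$.

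Take $k_1=N^{-2-s}$ and $k_2=k_1(1+N^{s+1/2})$. As $N\to\infty$ we have $k_i\to0$ and $k_2/k_1\to1$. In $H^s\times H^s$, uniformly in $t$, the two solutions equal
$$\big(2N^{-s}\sin N(x-c_it),\ 0\big)+o(1),\qquad i=1,2 .$$
Their data are bounded, and the difference of the data tends to zero. However, $N|c_1-c_2|$ is of order $N^{-s-1/2}\to\infty$. So the phases differ by $\pi$ at a time tending to zero, and at that time the distance between the solutions is bounded below. ∎

## References

1. O. Christov, S. Hakkaev, S. Oh, A. G. Stefanov, *Dynamics of the Drinfeld–Sokolov–Wilson system: well-posedness and (in)stability of the traveling waves*, arXiv:2502.14723.
2. J. Angulo Pava, *Nonlinear stability of periodic traveling wave solutions to the Schrödinger and the modified Korteweg–de Vries equations*, J. Differential Equations 235 (2007).
3. S. Benzoni-Gavage, C. Mietka, L. M. Rodrigues, *Co-periodic stability of periodic waves in some Hamiltonian PDEs*, arXiv:1505.01382.
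4. J. Bourgain, *Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations, II: The KdV-equation*, Geom. Funct. Anal. 3 (1993).
5. J. C. Bronski, M. A. Johnson, T. Kapitula, *An index theorem for the stability of periodic traveling waves of KdV type*, arXiv:0907.4331.
6. J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, *Sharp global well-posedness for KdV and modified KdV on $\mathbb R$ and $\mathbb T$*, J. Amer. Math. Soc. 16 (2003).
7. T. Courant, *Instability of two-pulse periodic waves with long wavelength in some Hamiltonian PDEs*, arXiv:2602.17317.
8. S. Cui, D. E. Pelinovsky, *Instability bands for periodic traveling waves in the modified Korteweg–de Vries equation*, arXiv:2501.15621.
9. J. Ginibre, Y. Tsutsumi, G. Velo, *On the Cauchy problem for the Zakharov system*, J. Funct. Anal. 151 (1997).
10. M. Grillakis, *Linearized instability for nonlinear Schrödinger and Klein–Gordon equations*, Comm. Pure Appl. Math. 41 (1988).
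11. M. Grillakis, J. Shatah, W. Strauss, *Stability theory of solitary waves in the presence of symmetry, I*, J. Funct. Anal. 74 (1987).
12. T. Kapitula, B. Deconinck, *On the spectral and orbital stability of spatially periodic stationary solutions of generalized Korteweg–de Vries equations*, Fields Inst. Commun. 75 (2015).
13. C. E. Kenig, G. Ponce, L. Vega, *On the ill-posedness of some canonical dispersive equations*, Duke Math. J. 106 (2001).
14. T. Tao, *Nonlinear Dispersive Equations: Local and Global Analysis*, CBMS 106, Amer. Math. Soc., 2006, §2.6.
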